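\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\dc}{\operatorname{DC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\oo}{\infty}
\newcommand{\HH}{\mathscr H}
\newcommand{\PP}{\mathscr P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbf E}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{The optimal interpolation range for pathwise Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 35F21, 46B70}
\keywords{Pathwise Hamilton-Jacobi equations, real interpolation, Brownian motion}

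\begin{abstract}
We find all exponents for which the solution map of $du=H(Du)\cdot dW$ extends continuously to the product $\HH_{\alpha,p}\times\PP_{\alpha,q}$ of the interpolation spaces introduced by Lions, Seeger, and Souganidis. In every dimension, the necessary and sufficient condition is $1/p+1/q>\max(\alpha,1-\alpha)$. The earlier theorem required $1/p+1/q\ge1$. For Brownian motion, we characterize the Hamiltonians whose Wong-Zakai approximations stay bounded. These approximations converge for every $C^1$ Hamiltonian and, in one dimension, they converge if and only if $H\in W^{1,2}_\loc$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the interpolation spaces of Hamiltonians and paths on which the problem
\begin{equation}\label{E:main}
du=\sum_{i=1}^m H^i(Du)\cdot dW^i\quad\text{in }\RR^d\times(0,T],\qquad u(\cdot,0)=u_0\in UC(\RR^d),
\end{equation}
is well posed. Here $H\in C(\RR^d,\RR^m)$ and $W\in C([0,T],\RR^m)$. We write $u=S(H,W,u_0)$.

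There are two endpoint theories. If $W\in W^{1,1}$, viscosity solutions exist and are unique for every continuous $H$ \cite{CIL,I,LP}. Lions and Souganidis \cite{LS,S} showed that all continuous paths are allowed exactly when each $H^i$ is locally a difference of convex functions, a class denoted by $\dc$.

Lions, Seeger, and Souganidis \cite{LSS} interpolated between the two. For $\alpha\in(0,1)$ and $p,q\in[1,\oo]$, they introduced
\[
\HH_{\alpha,p}=(\dc,C)_{\alpha,p;\loc}\qquad\text{and}\qquad\PP_{\alpha,q}=(C_0,W^{1,1}_0)_{\alpha,q},
\]
and extended $S$ to $\HH_{\alpha,p}\times\PP_{\alpha,q}$ when $1/p+1/q\ge1$ \cite[Theorems 1.5 and 1.6]{LSS}. As in Young integration, this condition comes from adding the contributions of the dyadic scales in absolute value. Their counterexample \cite[Theorem 1.7]{LSS} concerns $p=q=\oo$. As far as we know, the range $0<1/p+1/q<1$ has remained undecided. We settle it by showing that different scales are almost orthogonal.

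\subsection{Some representative results}
In the next two statements $m=1$, and $u_n=S(H,W_n,u_0)$.

\begin{theorem}\label{T:Besov}
Let $\alpha\in(0,1)$, $1\le p<\min(\frac1\alpha,\frac1{1-\alpha})$, and $H\in B^{2(1-\alpha)}_{\oo,p;\loc}$. Suppose that the paths $W_n\in W^{1,1}_0$ converge uniformly to $W$, and are bounded in $C^{0,\alpha}$ or in $1/\alpha$-variation. Then $u_n$ converges uniformly, and the limit depends only on $H$, $W$, and $u_0$.
\end{theorem}

The case $p=1$ is in \cite[Theorem 1.1]{LSS}. Theorem \ref{T:Besov} follows from Theorem \ref{T:main}(b) below and the embeddings $B^{2(1-\alpha)}_{\oo,p}\subset\HH_{\alpha,p}$ and $C_0^{0,\alpha}\subset V_{1/\alpha,0}\subset\PP_{\alpha,\oo}$ of \cite[Propositions 4.1 and 5.1]{LSS}, where $V_{1/\alpha,0}$ is the space of paths of finite $1/\alpha$-variation. For $\alpha=1/2$, it allows non-Lipschitz Hamiltonians in every dimension.

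\begin{theorem}\label{T:introBM}
Let $W$ be a Brownian motion and $W_n$ its piecewise linear interpolant with mesh $T/n$. If $H\in C^1(\RR^d)$, then, for every $u_0$, the solutions $u_n$ converge uniformly, in probability. If $d=1$, this conclusion holds if and only if $H\in W^{1,2}_\loc(\RR)$.
\end{theorem}

The Brownian results of \cite{LSS} require $H\in\HH_{1/2,1}$, for instance $H\in B^1_{\oo,1}\subsetneq C^1$. Theorem \ref{T:BM} below also gives, in every dimension, a necessary and sufficient condition for $u_n$ to remain bounded.

\subsection{The main result: the optimal range}
Let $\|H\|_{\alpha,p;L}$ denote the norm in $(\dc(B_L),C(B_L))_{\alpha,p}$. These seminorms define $\HH_{\alpha,p}$.

\begin{theorem}\label{T:main}
Let $\alpha\in(0,1)$ and $p,q\in[1,\oo]$ satisfy
\begin{equation}\label{range}
\frac1p+\frac1q>\max(\alpha,1-\alpha).
\end{equation}
Then $S$ has a unique extension to $\HH_{\alpha,p}\times\PP_{\alpha,q}\times UC(\RR^d)$ with the following properties.
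\begin{enumerate}[(a)]
\item $S$ is a contraction in $u_0$ for the supremum norm. If $\|Du_0\|_\oo\le L$, then, with $C=C(d,m,\alpha,p,q)$,
\begin{multline*}
\|S(H,W,u_0)-S(\tilde H,\tilde W,u_0)\|_\oo\\
\le C\big(\|H-\tilde H\|_{\alpha,p;8L}\|W\|_{\PP_{\alpha,q}}+\|\tilde H\|_{\alpha,p;8L}\|W-\tilde W\|_{\PP_{\alpha,q}}\big).
\end{multline*}
\item If $p<\oo$, $W_n\to W$ uniformly, and $(W_n)$ is bounded in $\PP_{\alpha,q}$, then $S(H,W_n,u_0)\to S(H,W,u_0)$ uniformly.
\item If $q<\oo$, $H_n\to H$ locally uniformly, and $(H_n)$ is bounded in $\HH_{\alpha,p}$, then $S(H_n,W,u_0)\to S(H,W,u_0)$ uniformly.
\end{enumerate}
\end{theorem}

No other exponents are possible, including those on the borderline.

\begin{theorem}\label{T:sharp}
Let $d,m\ge1$ and $u_0(x)=2|x|$. If \eqref{range} fails, then there exist $H\in\HH_{\alpha,p}$ and smooth paths $W_n$ such that
\[
\|W_n\|_{\PP_{\alpha,q}}\to0\qquad\text{and}\qquad S(H,W_n,u_0)(0,T)\to+\oo .
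\]
\end{theorem}

The main estimate, Proposition \ref{P:key}, says that $N$ scales of unit strength move the solution by at most $C\sqrt N\log^2N$, where the triangle inequality gives $CN$. As in \cite{LS,LSS}, we reduce to the initial datum $L|x|$ and use the Hopf formula. We then prove an $H^{1/2}$ estimate in time for the distribution of $Du$. It rests on a maximal inequality, which adapts the rising sun argument of F.~Riesz to the Monge-Amp\`ere measure of $u^*$.

The counterexample is modeled on Riesz products. Its test functions are a smooth form of the duality between convexity constraints and martingales that appears in games with incomplete information; see Cardaliaguet and Rainer \cite{CR}.

\subsection{Some open questions}
Two related problems are not settled here.

\begin{question}
When $d\ge2$, is boundedness of the Brownian approximations enough for their convergence? Locally Lipschitz Hamiltonians are a test case.
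\end{question}

\begin{question}
Theorem \ref{T:sharp} concerns the full spaces $\HH_{\alpha,p}$ and $\PP_{\alpha,q}$. What is the best exponent $p$ for the smaller spaces in Theorem \ref{T:Besov}?
\end{question}

\subsection{Organization of the paper}
Section \ref{S:spaces} introduces the spaces and two seminorms. Theorems \ref{T:main} and \ref{T:sharp} are proved in Sections \ref{S:main} and \ref{S:sharp}. Section \ref{S:BM} treats Brownian motion.

\subsection{Notation}
The gradient variable is $\xi$, and $B_L$ is the open ball of radius $L$ about the origin. The subscript in $C_0$ and $W^{1,1}_0$ means that $W(0)=0$, and the norm of $W^{1,1}_0$ is $\|\dot W\|_1$. We write $f_t=f(\cdot,t)$; derivatives in time are denoted by $\partial_t$ or a dot. The Legendre transform is $f^*$, with $f=+\oo$ outside its domain. For smooth $\chi$, set
\[
\cB_\chi(\xi;\eta)=\chi(\xi)-\chi(\eta)-D\chi(\eta)\cdot(\xi-\eta).
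\]
For functions of time, $\delta_hf(t)=f(t+h)-f(t)$.

\section{Function spaces}\label{S:spaces}

\subsection{The space $\dc$ and real interpolation}
The norm $\|H\|_{\dc(B_L)}$ is the infimum of $\|H_1\|_\oo+\|H_2\|_\oo$ over all decompositions $H=H_1-H_2$ with $H_1,H_2$ convex on $B_L$. For a couple $(X_0,X_1)$, let $K(t,x)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:x=x_0+x_1\}$. The norm of $(X_0,X_1)_{\alpha,p}$ is the $L^p(dt/t)$-norm of $t^{-\alpha}K(t,x)$. If $p<\oo$, then $X_0\cap X_1$ is dense in this space \cite{BL}.

\begin{lemma}\label{L:decomp}
Let $H\in\HH_{\alpha,p}$ and $W\in\PP_{\alpha,q}$ be scalar, and let $L>0$. There are uniformly convergent expansions
\[
H=\sum_{n\ge0}c_n2^{n(\alpha-1/2)}H_n\quad\text{on }B_L,\qquad W=\sum_{k\ge0}\tilde c_k2^{-k(\alpha-1/2)}W_k,
\]
where $c_n,\tilde c_k\ge0$, $\|c\|_{\ell^p}\le C\|H\|_{\alpha,p;L}$, $\|\tilde c\|_{\ell^q}\le C\|W\|_{\PP_{\alpha,q}}$, $W_k\in W^{1,1}_0$, and
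\[
\|H_n\|_\oo\le2^{-n/2},\quad\|H_n\|_{\dc(B_L)}\le2^{n/2},\quad\|W_k\|_\oo\le2^{-k/2},\quad\|\dot W_k\|_1\le2^{k/2}.
\]
\end{lemma}

\begin{proof}
Choose $G_n$ with $\|G_n\|_{\dc}+2^n\|H-G_n\|_\oo\le2K(2^n,H)$, and set $G_{-1}=0$. Then
\[
\|G_n-G_{n-1}\|_{\dc}+2^n\|G_n-G_{n-1}\|_\oo\le CK(2^n,H)=:c_n2^{n\alpha},
\]
and $H=\sum(G_n-G_{n-1})$. The path is treated in the same way, with $K(2^{-k},W)$.
\end{proof}

\subsection{A seminorm that controls solutions}
A \emph{forcing} is a function $F\in C(\ol B_L\times[0,T])$ with $F_0=0$. The basic example is $HW:=\sum_iH^i(\xi)W^i(t)$. We call $F$ \emph{regular} if it is a finite sum of products of continuous functions of $\xi$ with paths in $W^{1,1}_0$. If $F$ is regular and $\|Du_0\|_\oo\le L$, let $S(F,u_0)$ be the viscosity solution of $\partial_tu=\partial_tF(Du,t)$ with datum $u_0$. It is $L$-Lipschitz in $x$, so it does not depend on how $F$ is extended outside $\ol B_L$.

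A function $w\in C(\ol B_L\times[0,T])$ is \emph{admissible} for $F$ if $w$ is convex in $\xi$ and $w+F$ is nonincreasing in $t$. Define
\[
\cN_L(F):=\max_\pm\ \inf\{\|w\|_\oo:\ w\text{ is admissible for }\pm F\}\in[0,\oo].
\]
Admissible functions can be added. Hence $\cN_L$ is a seminorm, and $\cN_L(\sum F^i)\le\sum\cN_L(F^i)$ for uniformly convergent series. It is nondecreasing in $L$ and invariant under increasing changes of time. For scalar $H$ and $W$,
\begin{equation}\label{endpoints}
\cN_L(HW)\le2\|H\|_{\dc(B_{2L})}\|W\|_\oo\qquad\text{and}\qquad\cN_L(HW)\le\|H\|_{\oo,B_L}\|\dot W\|_1 .
\end{equation}
For the first bound take $w=\|W\|_\oo(H_1+H_2)\mp HW$, where $H=H_1-H_2$. For the second take $w=-\|H\|_\oo\int_0^t|\dot W|$.

\begin{lemma}\label{L:control}
Let $F$ and $\tilde F$ be regular, $\Phi=S(F,L|\cdot|)$, and $v_t=\Phi_t^*$.
\begin{enumerate}[(a)]
\item The function $v$ is admissible for $F$, $v_0=0$, and $\|v\|_\oo\le\Phi(0,T)+2\|F\|_\oo$. If $F$ is affine in time on $[s,t]$, then
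\begin{equation}\label{Hopf}
\Phi_t=(v_s-F_t+F_s)^*\qquad\text{and}\qquad v_t=(v_s-F_t+F_s)^{**}.
\end{equation}
\item If $\|Du_0\|_\oo\le L$, then $\|S(F,u_0)-S(\tilde F,u_0)\|_\oo\le2\cN_L(F-\tilde F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solutions depend continuously on the paths in $W^{1,1}$, so we may assume that the paths are piecewise linear. Formula \eqref{Hopf} is the Hopf formula for convex data \cite{LR}. The convex envelope of a continuous function on a closed ball is continuous and lies below that function, so $v$ is admissible. Moreover, $v_T+F_T\le v_t+F_t\le0$ and $\min v_T=-\Phi(0,T)$. This gives (a).

If $w$ is admissible for $F$, induction on the linear pieces in \eqref{Hopf} shows that $v_t\ge w_t-\|w_0\|_\oo$. Thus $\Phi(0,t)\le2\cN_L(F)$. Now let $u=S(F,u_0)$ and $\tilde u=S(\tilde F,u_0)$. The difference $u(x,t)-\tilde u(y,t)$ is a subsolution of
\[
\partial_tz=\partial_tF(D_xz,t)-\partial_t\tilde F(-D_yz,t),
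\]
and $S(F-\tilde F,L|\cdot|)(x-y,t)$ is a solution with larger initial datum; this is the argument of \cite[Lemma 3.2]{LSS}. Comparison at $x=y$ gives $u-\tilde u\le2\cN_L(F-\tilde F)$, and (b) follows by symmetry.
\end{proof}

\subsection{A quadratic seminorm}
For $G\in C(\ol B_L)$, let $[G]_L^2$ be the infimum of $\sup|a|$ over all maps $a:\ol B_L\to\RR^d$ such that
\begin{equation}\label{Q}
|G(\xi)-G(\eta)|^2\le(a(\xi)-a(\eta))\cdot(\xi-\eta)\qquad\text{for all }\xi,\eta\in\ol B_L .
\end{equation}
Such a map is monotone, hence continuous almost everywhere and measurable \cite{AA}.

\begin{lemma}\label{L:smooth}
Let $v,G\in C(\ol B_L)$, $R>0$, and $s\in\RR$. Then
\begin{equation}\label{smooth}
\int_{B_R}(v-sG)^*dx\le\int_{B_R}\big(v^*+sG(Dv^*)\big)dx+\frac{s^2}2|\partial B_R|\,[G]_L^2 .
\end{equation}
Consequently, if $\bar\xi:B_R\to\ol B_L$ is measurable and $g=\int_{B_R}\big(v^*(x)+v(\bar\xi)-x\cdot\bar\xi\big)dx$, then
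\begin{equation}\label{near}
\Big|\int_{B_R}\big(G(\bar\xi)-G(Dv^*)\big)dx\Big|\le[G]_L\,(2|\partial B_R|\,g)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ satisfy \eqref{Q}, and set
\[
\Phi^\eps(x,s)=\eps\log\int_{B_L}e^{(x\cdot\xi-v(\xi)+sG(\xi))/\eps}d\xi .
\]
Denote by $\langle\cdot\rangle$ the average for the probability density proportional to the integrand. Averaging \eqref{Q} over two independent samples gives
\[
\partial_s^2\Phi^\eps=\eps^{-1}\big(\langle G^2\rangle-\langle G\rangle^2\big)\le\eps^{-1}\big(\langle a\cdot\xi\rangle-\langle a\rangle\cdot\langle\xi\rangle\big)=\operatorname{div}_x\langle a\rangle .
\]
Integrate over $B_R$ and let $\eps\to0$. The convex function $f(s)=\int_{B_R}(v-sG)^*$ then satisfies $f''\le|\partial B_R|\sup|a|$, so it is differentiable. For almost every $x$, the maximum defining $v^*(x)$ is attained at $Dv^*(x)$. Hence $f(s)\ge f(0)+s\int_{B_R}G(Dv^*)$, which identifies $f'(0)$ and proves \eqref{smooth}. To get \eqref{near}, insert $(v-sG)^*(x)\ge x\cdot\bar\xi-v(\bar\xi)+sG(\bar\xi)$ in \eqref{smooth} and optimize in $s$.
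\end{proof}

\section{The main result}\label{S:main}

Theorem \ref{T:main} is a consequence of the following estimate.

\begin{proposition}\label{P:key}
Let $L,\kappa>0$ and $N\ge2$. Suppose that $k$ ranges over a set of at most $N$ nonnegative integers, and that the scalar functions $H_k\in\dc(B_{8L})$ and $W_k\in W^{1,1}_0$ satisfy
\[
\|H_k\|_\oo\le\kappa2^{-k/2},\quad\|H_k\|_{\dc(B_{8L})}\le\kappa^{-1}2^{k/2},\quad\|W_k\|_\oo\le2^{-k/2},\quad\|\dot W_k\|_1\le2^{k/2}.
\]
Then, with $C$ depending only on $d$,
\[
\cN_L\Big(\sum_kH_kW_k\Big)\le C\min\big\{N\kappa,\ N\kappa^{-1},\ \sqrt N\log^2N\big\}.
\]
\end{proposition}

We use two classical facts in the proof. First, if $f$ and $g$ are convex on an open ball and $O$ is a Borel subset of it, then the subgradient images satisfy
\begin{equation}\label{MA}
|\partial(f+g)(O)|\ge|\partial f(O)|;
\end{equation}
see \cite[Chapter 2]{F}. Second, for $\ell\ge2$, the truncated Hilbert transforms have norm at most $C\ell$ on $L^\ell(\RR)$, uniformly in the truncation \cite[Chapter II]{St}.

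\begin{proof}[Proof of Proposition \ref{P:key}]
The first two bounds follow from \eqref{endpoints}. They imply the third unless $N^{-1/2}\le\kappa\le N^{1/2}$, which we now assume.

\medskip
{\it Step 1. Reductions.} After a dilation in $\xi$, we have $L=1/2$. By the second bound in \eqref{endpoints}, we may mollify $H_k$ and replace $W_k$ by a piecewise linear interpolant, with an arbitrarily small error. We also multiply $H_k$ by a fixed cutoff that equals $1$ on $B_{1/2}$. Bounded convex functions on $B_4$ are Lipschitz on $B_3$. So we may assume that $H_k\in C_c^\oo(B_1)$ and that there are convex $\psi_k\in C^\oo(\ol B_2)$ with
\[
\pm D^2H_k\le D^2\psi_k\qquad\text{and}\qquad|DH_k|+|D\psi_k|\le C\kappa^{-1}2^{k/2}.
\]
Set $\chi_k=H_k^2+2\|H_k\|_\oo\psi_k$. Then $|D\chi_k|\le C$. The identity
\[
\cB_{H_k^2}(\xi;\eta)=|H_k(\xi)-H_k(\eta)|^2+2H_k(\eta)\cB_{H_k}(\xi;\eta)
\]
and the bound $|\cB_{H_k}|\le\cB_{\psi_k}$ give
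\begin{equation}\label{chi}
|H_k(\xi)-H_k(\eta)|^2\le\cB_{\chi_k}(\xi;\eta).
\end{equation}
In particular $\chi_k$ is convex and, by symmetrizing \eqref{chi}, $[H_k]_2\le C$.

Take $\frac t{4T}+\frac1{4N}\sum_k2^{-k/2}\int_0^t|\dot W_k|$ as the new time variable. Extend the paths as constants up to time $1/2$, by reflection to $[0,1]$, and by zero to $\RR$. Then
\[
\operatorname{supp}W_k\subset[0,1],\quad|W_k|\le2^{-k/2},\quad\|\dot W_k\|_1\le2\cdot2^{k/2},\quad|\dot W_k|\le4N2^{k/2}.
\]
The forcing $F=\sum H_kW_k$ satisfies $|F|\le2\sqrt N$ and $|\partial_tF|\le4N^{5/2}$.

We have $\|\delta_hW_k\|_2^2\le\|\delta_hW_k\|_\oo\|\delta_hW_k\|_1$ and $\|\delta_hW_k\|_2^2\le4\cdot2^{-k}$. Therefore $\|\delta_hW_k\|_2\le C\sqrt h\,\gamma(2^kh)$, where $\gamma(r)=\min(1,Nr,1/r)^{1/2}$. Both $\sup_h\sum_k\gamma(2^kh)$ and $\int_0^\oo\gamma(r)\,dr/r$ are at most $C\log N$. Hence
\begin{equation}\label{A}
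A^2:=\int_0^1\Big(\sum_k\|\delta_hW_k\|_2\Big)^2\frac{dh}{h^2}\le CN\log^2N .
\end{equation}

\medskip
{\it Step 2. The solutions with conical datum.} Let $\Phi^\pm=S(\pm F,2|\cdot|)$ and $v^\pm_t=(\Phi^\pm_t)^*$, extended as constants in time outside $[0,1]$. Set
\[
R=\max_\pm\|v^\pm\|_{\oo,\ol B_2\times\RR}.
\]
By Lemma \ref{L:control}(a), $\cN_{1/2}(F)\le R$, so it suffices to bound $R$. We may assume that $R\ge4\sqrt N$ and, changing the sign of $F$ if necessary, that the maximum is attained by $v^+$. Write $v=v^+$ and $\Phi=\Phi^+$.

The functions $Z^\pm=v^\pm\pm F$ are nonincreasing in time and, by \eqref{Hopf}, $8N^{5/2}$-Lipschitz in time. We claim that
\begin{equation}\label{barrier}
\underline v(\xi):=-R\min(1,2-|\xi|)\le v^\pm_t(\xi)\le0 .
\end{equation}
The upper bound holds on $\partial B_2$, where $F=0$, and hence everywhere by convexity. For the lower bound, argue by induction in \eqref{Hopf}. On $B_1$ we have $v_s-F_t+F_s\ge v_t\ge-R$, and outside $B_1$ we have $v_s-F_t+F_s=v_s\ge\underline v$. Since $\underline v$ is convex, $v_t\ge\underline v$. The same argument applies to $v^-$.

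Define $\cF(w)=\int_{\RR^d}(w^*-2|x|)\,dx$. By \eqref{barrier}, $\Phi_t=2|x|$ outside $B_R$. Lemma \ref{L:control}(a) and the inequality $v\le0$ give more precisely $R\le\Phi_1(0)+\|F\|_\oo$, because $F_1=0$ and $v_t=Z_t^+-F_t\ge v_1-F_t$. Thus $\Phi_1(x)\ge R/2-2|x|$. Since $\Phi$ solves its equation almost everywhere,
\begin{equation}\label{lower}
cR^{d+1}\le\cF(v_1)=\sum_k\int\phi_k\dot W_k\,dt,\qquad\phi_k(t):=\int_{B_R}H_k(D\Phi_t)\,dx .
\end{equation}
The rest of the proof estimates the time regularity of the functions $\phi_k$.

\medskip
{\it Step 3. A two-point identity.} On $\ol B_2$, set
\[
\psi=|\xi|^2+\sum_k(2^{-k/2}\psi_k+R\chi_k)\qquad\text{and}\qquad G_t=\psi+F_t .
\]
For every $k$, the function $G_t-|\xi|^2-R\chi_k$ is convex. Also $|DG_t|\le CNR$. Let
\[
U_t=(v_t+G_t)^*=(Z^+_t+\psi)^*.
\]
This function is $C^{1,1}$ in space, and is nondecreasing and $8N^{5/2}$-Lipschitz in time. For almost every $x$, put
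\[
\xi_t(x)=D\Phi_t(x)\qquad\text{and}\qquad y_t(x)=x+DG_t(\xi_t(x)).
\]
The maximum defining $U_t(y_t)$ is attained at $\xi_t$, so $DU_t(y_t)=\xi_t$.

Let $\varrho_t$ be the image under $y_t$ of Lebesgue measure on $B_R$. It is supported in a fixed ball $Y$ of radius $CNR$. We claim that
\begin{equation}\label{density}
\varrho_t\le\text{Lebesgue measure}.
\end{equation}
The Lipschitz map $X(y)=y-DG_t(DU_t(y))$ satisfies $X(y_t(x))=x$ and $X(y)\in\partial v_t(DU_t(y))$. Write $P=D^2U_t$ and $\Gamma=D^2G_t(DU_t)$. Monotonicity of $\partial v_t$ gives $P\ge P\Gamma P$ almost everywhere, so the eigenvalues of $\Gamma P$ lie in $[0,1]$. Hence $|\det DX|\le1$, and \eqref{density} follows from the area formula.

For two times $s$ and $t$, let $\bar\xi=\bar\xi_{s,t}(x)=DU_t(y_s(x))$, and define
\[
e(s,t)=\int_{B_R}\Big(\big[\Phi_t(x)+v_t(\bar\xi)-x\cdot\bar\xi\big]+\cB_{G_s}(\bar\xi;\xi_s)\Big)dx .
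\]
Both terms of the integrand are nonnegative. Put $\phi_k(s,t)=\int_{B_R}H_k(\bar\xi_{s,t})\,dx$. We compare it with $\phi_k(t)$ by \eqref{near}. We compare it with $\phi_k(s)$ by \eqref{chi}, the bound $R\cB_{\chi_k}\le\cB_{G_s}$, and the Cauchy-Schwarz inequality. The result is
\begin{equation}\label{compare}
|\phi_k(s,t)-\phi_k(t)|+|\phi_k(s,t)-\phi_k(s)|\le C\big(R^{d-1}e(s,t)\big)^{1/2}.
\end{equation}

Evaluating the two Legendre transforms at their maximizers, we find
\begin{align*}
U_t(y_s)&=y_s\cdot\bar\xi-v_t(\bar\xi)-G_s(\bar\xi)-(F_t-F_s)(\bar\xi),\\
U_s(y_s)&=\Phi_s(x)+DG_s(\xi_s)\cdot\xi_s-G_s(\xi_s).
\end{align*}
Subtracting and integrating over $B_R$ gives
\[
e(s,t)=\cF(v_t)-\cF(v_s)-\int(U_t-U_s)\,d\varrho_s-\sum_k\big(W_k(t)-W_k(s)\big)\phi_k(s,t).
\]
Therefore $E(s,t):=e(s,t)+e(t,s)$ satisfies
\[
E(s,t)=\int(U_t-U_s)\,d(\varrho_t-\varrho_s)+\sum_k\big(W_k(t)-W_k(s)\big)\big(\phi_k(t,s)-\phi_k(s,t)\big).
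\]
By \eqref{compare} and Young's inequality,
\begin{equation}\label{E}
E(s,t)\le2\int(U_t-U_s)\,d(\varrho_t-\varrho_s)+CR^{d-1}\Big(\sum_k|W_k(t)-W_k(s)|\Big)^2 .
\end{equation}

\medskip
{\it Step 4. A maximal inequality.} Let $\varrho$ be the measure $\varrho_t(dy)\,dt$ on $Y\times[-1,2]$. For $\lambda>0$, set
\[
\Sigma_\lambda=\{(y,t):\ U_t(y)-U_s(y)>\lambda(t-s)\text{ for some }s<t\}.
\]
We show that
\begin{equation}\label{maximal}
\varrho(\Sigma_\lambda)\le CR^{d+1}/\lambda .
\end{equation}

The forcing cancels in the sum $V=v^++v^-=Z^++Z^-$. So $V$ is both convex in $\xi$ and nonincreasing in $t$. The same is true of
\[
V^\lambda_t=\sup_{h\ge0}(V_{t-h}-\lambda h),
\]
and $V\le V^\lambda\le0$. Let $O_t=\{V^\lambda_t>V_t\}$. This is a subset of the open ball $B_2$, since $V=0$ on $\partial B_2$. If $(y_t(x),t)\in\Sigma_\lambda$, then, for some $s<t$,
\[
(V_s-V_t)(\xi_t)\ge(Z^+_s-Z^+_t)(\xi_t)\ge U_t(y_t)-U_s(y_t)>\lambda(t-s).
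\]
Thus $\xi_t(x)\in O_t$, and $\varrho(\Sigma_\lambda)\le\int|\partial v_t(O_t)|\,dt$.

Set $w=V+V^\lambda$. We have $V^\lambda_{t+h}\le\max(V_t^\lambda-\lambda h,V_t)$. So, at each point of $O_t$, $w_t-w_{t+h}\ge\lambda h$ for all small $h>0$. Moreover, almost everywhere,
\[
w^*_{t+h}-w_t^*\ge(w_t-w_{t+h})(Dw_t^*)\ge0 .
\]
The function $w_t-v_t$ is convex, so Fatou's lemma and \eqref{MA} give
\[
\liminf_{h\downarrow0}\frac{\cF(w_{t+h})-\cF(w_t)}h\ge\lambda|\partial w_t(O_t)|\ge\lambda|\partial v_t(O_t)|.
\]
Finally, $\cF(w_t)$ is nondecreasing and lies between $0$ and $\cF(4\underline v)=CR^{d+1}$. This proves \eqref{maximal}.

\medskip
{\it Step 5. Regularity in time.} For $\eps\in(0,1)$ and Lipschitz $f$, define
\begin{align*}
\cL f(t)&=\int_\eps^1\frac{2f(t)-f(t+h)-f(t-h)}{h^2}\,dh\\
&=\int_0^1\Big(\frac1{\max(r,\eps)}-1\Big)\big(\dot f(t-r)-\dot f(t+r)\big)\,dr .
\end{align*}
The last kernel differs from a truncated Hilbert kernel by a function with $L^1$-norm at most $4$. Hence, for $\ell\ge2$ and uniformly in $\eps$,
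\begin{equation}\label{Hilbert}
\|\cL f\|_{L^\ell(-1,2)}\le C\ell\|\dot f\|_\oo .
\end{equation}
We apply $\cL$ to $U$ in the time variable. A shift in $t$ shows that
\begin{equation}\label{shift}
\int_\eps^1\frac{dh}{h^2}\int_\RR dt\int(U_{t+h}-U_t)\,d(\varrho_{t+h}-\varrho_t)=\int\cL U\,d\varrho .
\end{equation}

The function $U^\lambda_t=\inf_{h\ge0}(U_{t-h}+\lambda h)$ is $\lambda$-Lipschitz in time. It lies below $U$ and equals $U$ outside $\Sigma_\lambda$. Therefore
\[
\cL U\le\cL U^\lambda\qquad\text{outside }\Sigma_\lambda .
\]
Let $\lambda_j=2^jR$ for $0\le j\le J$, where $J\le C\log N$ is the least integer with $2^J\ge8N^{5/2}$. Then $\Sigma_{\lambda_J}$ is empty. Let $T_0$ be the complement of $\Sigma_{\lambda_0}$, and let $T_j=\Sigma_{\lambda_{j-1}}\setminus\Sigma_{\lambda_j}$ for $j\ge1$. By \eqref{maximal}, $\varrho(T_j)\le C2^{-j}R^d$. Take $\ell=2+\log N$. H\"older's inequality, \eqref{density}, and \eqref{Hilbert} yield
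\[
\int_{T_j}\cL U\,d\varrho\le\varrho(T_j)^{1-1/\ell}\,C\ell\lambda_j|Y|^{1/\ell}\le C\ell R^{d+1}(2^jN^d)^{1/\ell}\le CR^{d+1}\log N .
\]
Sum over $j$, use \eqref{E} and \eqref{shift}, and let $\eps\to0$. With $A$ as in \eqref{A}, we obtain
\begin{equation}\label{half}
\mathcal E:=\int_0^1\frac{dh}{h^2}\int_\RR E(t,t+h)\,dt\le C\big(R^{d+1}\log^2N+R^{d-1}A^2\big).
\end{equation}

\medskip
{\it Step 6. Conclusion.} Let $I_k(h)=\frac1{2h}\int\phi_k(t)\big(W_k(t+h)-W_k(t-h)\big)dt$. As $h\to0$, $I_k(h)\to\int\phi_k\dot W_k$. With $\tau_h$ denoting translation by $h$,
\[
I_k(h)-I_k(2h)=\frac1{4h}\int\phi_k\,(\tau_h-\tau_{-h})(2-\tau_h-\tau_{-h})W_k\,dt .
\]
So $|I_k(h)-I_k(2h)|\le h^{-1}\|\delta_h\phi_k\|_2\|\delta_hW_k\|_2$. Integrating against $dh/h$ over $(0,1)$, we get
\[
\Big|\int\phi_k\dot W_k\Big|\le C\int_0^1\|\delta_h\phi_k\|_2\|\delta_hW_k\|_2\frac{dh}{h^2}+C\|\phi_k\|_\oo\|W_k\|_\oo .
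\]
By \eqref{compare}, $\|\delta_h\phi_k\|_2^2\le CR^{d-1}\int E(t,t+h)\,dt$ for every $k$. Also $\|\phi_k\|_\oo\|W_k\|_\oo\le CR^d\kappa2^{-k}$. Now \eqref{lower}, the Cauchy-Schwarz inequality, and \eqref{half} give
\[
R^{d+1}\le CA(R^{d-1}\mathcal E)^{1/2}+CR^d\sqrt N\le C\big(R^dA\log N+R^{d-1}A^2+R^d\sqrt N\big).
\]
Hence $R\le C(A\log N+\sqrt N)\le C\sqrt N\log^2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first show that $HW$ is an $\cN_L$-limit of regular forcings and that
\begin{equation}\label{bilinear}
\cN_L(HW)\le C\|H\|_{\alpha,p;8L}\|W\|_{\PP_{\alpha,q}} .
\end{equation}
By subadditivity we may take $m=1$. Lemma \ref{L:decomp}, applied on $B_{8L}$, gives the absolutely and uniformly convergent expansion
\[
HW=\sum_{j\in\mathbb Z}2^{j(\alpha-1/2)}\sum_{k\ge\max(0,-j)}c_{k+j}\tilde c_k\,H_{k+j}W_k .
\]
Let $1/r=1/p+1/q$ and $M=\|c\|_{\ell^p}\|\tilde c\|_{\ell^q}$. By \eqref{range}, there is $\theta$ with
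\[
\max(\alpha,1-\alpha)<\theta<\min(1,1/r).
\]

Fix $j$. The sequence $(c_{k+j}\tilde c_k)_k$ has $\ell^r$-norm at most $M$. Arrange its nonzero terms in nonincreasing order, and let $F^{j,i}$ be the part of the inner sum with ranks in $[2^i,2^{i+1})$. These coefficients are at most $2^{-i/r}M$. Proposition \ref{P:key}, with $N=2^{i+1}$ and $\kappa=2^{-j/2}$, gives
\begin{align*}
\cN_L(F^{j,i})&\le CM2^{-i/r}\min\big\{2^{i-|j|/2},\ 2^{i/2}(i+1)^2\big\}\\
&\le CM(i+1)^2\,2^{-i(1/r-\theta)}\,2^{-|j|(\theta-1/2)}.
\end{align*}
Since $|\alpha-1/2|<\theta-1/2$, the series $\sum_{j,i}2^{j(\alpha-1/2)}\cN_L(F^{j,i})$ converges, with sum at most $CM$. This proves both claims.

For $\|Du_0\|_\oo\le L$, define $S(H,W,u_0)$ as the limit of $S(F^n,u_0)$, where $F^n$ is regular and $\cN_L(HW-F^n)\to0$. By Lemma \ref{L:control}(b), the limit exists, is uniform, and depends neither on the sequence nor on $L$. The estimate of that lemma passes to the limit. In view of \eqref{endpoints}, the definition agrees with the two endpoint theories. The contraction property also passes to the limit, and extends $S$ to $u_0\in UC(\RR^d)$. Part (a) now follows from \eqref{bilinear}.

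In (b) and (c) we may assume that $u_0$ is $L$-Lipschitz. For any $G\in\dc(B_{8L})$, \eqref{endpoints} and \eqref{bilinear} give
\[
\cN_L\big(H(W_n-W)\big)\le C\|G\|_{\dc(B_{8L})}\|W_n-W\|_\oo+C\|H-G\|_{\alpha,p;8L}\|W_n-W\|_{\PP_{\alpha,q}} .
\]
If $p<\oo$, the last term is uniformly small for a suitable $G$, and (b) follows. Part (c) is proved in the same way, by approximating $W$ in $\PP_{\alpha,q}$ with paths in $W^{1,1}_0$.

For uniqueness, note that $p$ or $q$ is finite. If $q<\oo$, use (a) and the density of $W_0^{1,1}$. If $p<\oo$, apply (b) to piecewise linear interpolants of $W$. They are bounded in $\PP_{\alpha,q}$ because interpolation is a contraction on both $C_0$ and $W^{1,1}_0$.
\end{proof}

\section{The sharpness of the main result}\label{S:sharp}

Throughout this section,
\[
\frac1r=\max(\alpha,1-\alpha)\qquad\text{and}\qquad\frac1{r'}=\min(\alpha,1-\alpha).
\]
It suffices to take $m=1$ and $T=1$. The spaces grow with $p$ and $q$, so we may also assume that $1/p+1/q=1/r$. The Hamiltonians will depend on the first coordinate only, which we call $\xi$.

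Let $\mathscr U$ be the set of $U\in C_c^\oo((0,1)^2)$ such that
\[
\mu:=1+\partial_\xi^2U>0\qquad\text{and}\qquad\sigma:=1-\partial_tU>0 .
\]
Note that $\int_0^1\mu\,d\xi=1$ for every $t$, and $\int_0^1\sigma\,dt=1$ for every $\xi$. Define
\[
\langle h,W\rangle_U=\iint h(\xi)\dot W(t)\,\partial_\xi^2U\,d\xi\,dt .
\]

\begin{lemma}\label{L:test}
Let $h\in C_c(\RR)$, $W\in C_c^\oo(0,1)$, and $u=S(h,W,2|\cdot|)$. Then, for every $U\in\mathscr U$,
\[
\langle h,W\rangle_U\le5\big(u(0,1)+2\|h\|_\oo\|W\|_\oo\big).
\]
\end{lemma}

\begin{proof}
Let $v$ be the restriction of $u^*$ to the first axis, and $Z=v+hW$. The distributions $-\partial_tZ$ and $\partial_\xi^2v$ are nonnegative measures. Integration by parts gives
\[
\langle h,W\rangle_U=\iint(-\partial_tZ)(-\partial_\xi^2U)+\iint\partial_\xi^2v\,\partial_tU\le\iint_{(0,1)^2}(-\partial_tZ+\partial_\xi^2v).
\]
Since $Z_0=0$, $Z_1=v_1$, and $v$ is convex on $[-2,2]$, the right side is at most $5\|v\|_\oo$. Now apply Lemma \ref{L:control}(a).
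\end{proof}

We build $U$ in many rounds. In each round, one of $\mu$ and $\sigma$ oscillates with relative amplitude of order $1$, and the other with relative amplitude of order $\delta$. A round gains an amount of order $\delta$ at a cost of order $\delta^2$.

\begin{lemma}\label{L:construct}
There is $c>0$ such that, for every $\delta\in(0,1)$, there exist $U\in\mathscr U$, finitely many $h_i,W_i\in C_c^\oo(0,1)$, and numbers $X_i,Y_i\ge1$ with the following properties:
\[
|h_i|,|W_i|\le1,\quad\|h_i''\|_1\le X_i,\quad\|\dot W_i\|_1\le Y_i,\quad X_{i+1}\ge2X_i,\quad Y_{i+1}\ge2Y_i,
\]
and the numbers $\beta_i=X_i^{\alpha-1}Y_i^{-\alpha}\langle h_i,W_i\rangle_U$ are positive, with $\sum_i\beta_i^{r'}\ge c/\delta$.
\end{lemma}

\begin{proof}
We start from $U=0$ and describe one round. Divide $(0,1)$ into short intervals $I$, and choose a point $z_I$ in each. To each $I$ we attach a strip $Q=Q_1\times Q_2$, amplitudes $a,b$, smooth increasing phases $\theta(\xi),\tau(t)$, and a cost $M_I$:
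\[
\begin{array}{c|c|c|c|c|c}
&Q&(a,b)&\theta'(\xi)^2&\tau'(t)&M_I\\ \hline
\alpha\ge1/2&(0,1)\times I&(1,\delta)&(\mu/\sigma)(\xi,z_I)&\delta&\iint_Q\mu/\sigma\\
\alpha<1/2&I\times(0,1)&(\delta,1)&\delta&(\sigma/\mu)(z_I,t)&\iint_Q\sigma/\mu
\end{array}
\]
If the intervals are short enough, then
\[
\omega:=\frac{a\mu\tau'}{b\sigma\theta'^2}\in[1/2,2]\qquad\text{on each }Q .
\]
Choose $\zeta=\zeta_1(\xi)\zeta_2(t)$, with $\zeta_l\in C_c^\oo(Q_l;[0,1])$, so close to $1$ that
\begin{equation}\label{cutoff}
a\iint_Q\zeta^2\mu\tau'\ge\delta|I|/4 .
\end{equation}
This is possible because $\int\mu\,d\xi=1$ in the first case, while $\mu\tau'\ge\sigma/2$ and $\int\sigma\,dt=1$ in the second.

We treat the strips one at a time, each with its own small parameter $\eps$. Write $\Theta=\theta/\eps$ and $\Psi=\tau/\eps^2$, and set
\[
U^\eps=U+\eps^2\frac{a\zeta\mu}{4\theta'^2}\cos\Theta\cos\Psi,\qquad h=-\zeta_1\cos\Theta,\qquad W=\zeta_2\sin\Psi .
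\]
The functions $\mu$ and $\sigma$ are unchanged outside $Q$. Inside $Q$, they become
\begin{equation}\label{Riesz}
\begin{split}
\mu^\eps&=\mu\big(1-\tfrac a4\zeta\cos\Theta\cos\Psi\big)+O(\eps),\\
\sigma^\eps&=\sigma\big(1+\tfrac b4\omega\zeta\cos\Theta\sin\Psi\big)+O(\eps^2).
\end{split}
\end{equation}
So $U^\eps\in\mathscr U$ for small $\eps$.

Since $\theta'$ and $\tau'$ are positive, the integral of a continuous function of $(\xi,t,\Theta,\Psi)$ that is periodic in the last two variables converges, as $\eps\to0$, to the integral of its average over these variables. It follows that
\[
\eps^2\langle h,W\rangle_{U^\eps}\to\frac a{16}\iint_Q\zeta^2\mu\tau' .
\]
The average of $|\cos|$ is less than $1$, so, for small $\eps$,
\[
\|h''\|_1\le X:=\eps^{-2}\int_{Q_1}\theta'^2\qquad\text{and}\qquad\|\dot W\|_1\le Y:=\eps^{-2}\int_{Q_2}\tau' .
\]
If $\alpha\ge1/2$, then $\eps^2X\le2M_I/|I|$ and $\eps^2Y=\delta|I|$. If $\alpha<1/2$, the same holds with $X$ and $Y$ exchanged. In both cases, \eqref{cutoff} gives, for small $\eps$,
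\begin{equation}\label{gain}
X^{\alpha-1}Y^{-\alpha}\langle h,W\rangle_{U^\eps}>c\,\big(\delta|I|^2/M_I\big)^{1/r'}.
\end{equation}

Next we compute the new cost, using \eqref{Riesz}. When $\alpha\ge1/2$, the oscillating term in the numerator of $\mu^\eps/\sigma^\eps$ has no effect on the average, by the symmetry $\Psi\mapsto\pi-\Psi$. When $\alpha<1/2$, the same is true for $\sigma^\eps/\mu^\eps$, by the symmetry $\Psi\mapsto-\Psi$. In either case, the remaining factor is the average of $1/(1+z)$, where $z$ is symmetrically distributed and $|z|\le\delta/2$. This average is at most $(1-\delta^2/4)^{-1}<1+\delta^2$. So, for small $\eps$, the cost of the strip grows by a factor of at most $1+\delta^2$.

Finally, we take $\eps$ small enough for two further conditions. The numbers $X$ and $Y$ must be at least $1$ and at least twice their previous values. The finitely many inequalities \eqref{gain} obtained earlier must remain true. The latter is possible because $U^\eps\to U$ uniformly and $\langle h_i,W_i\rangle_U=\iint h_i''\dot W_iU$.

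The total cost $\sum_IM_I$ is initially $1$. It is therefore at most $3$ at the start of each of the first $\lceil\delta^{-2}\rceil$ rounds. By \eqref{gain} and the Cauchy-Schwarz inequality, each of these rounds contributes to $\sum\beta_i^{r'}$ at least
\[
c\,\delta\sum_I\frac{|I|^2}{M_I}\ge\frac{c\,\delta}{\sum_IM_I}\ge\frac{c\,\delta}3 .
\]
Adding the contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $E_0$ and $E_1$ be the spaces of $W^{2,1}$ and of continuous functions on $\RR$ that vanish outside $[0,1]$, with norms $\|h''\|_1$ and $\|h\|_\oo$. Splitting $h''$ into its positive and negative parts shows that $E_0$ embeds into each $\dc(B_L)$. Hence the Banach space $\mathscr E=(E_0,E_1)_{\alpha,p}$ embeds into $\HH_{\alpha,p}$.

Fix $\delta$ and apply Lemma \ref{L:construct}. Choose $y_i>0$ with $\sum y_i^r=1$ and $\sum y_i\beta_i=\|\beta\|_{\ell^{r'}}$. For signs $s_i=\pm1$, set
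\[
h=\sum_is_i\,y_i^{r/p}X_i^{\alpha-1}h_i\qquad\text{and}\qquad W=\sum_is_i\,y_i^{r/q}Y_i^{-\alpha}W_i .
\]
Then
\begin{align*}
t^{-\alpha}K(t,h)&\le\sum_iy_i^{r/p}\min\{(X_i/t)^\alpha,(t/X_i)^{1-\alpha}\},\\
t^{-\alpha}K(t,W)&\le\sum_iy_i^{r/q}\min\{(tY_i)^{-\alpha},(tY_i)^{1-\alpha}\}.
\end{align*}
The sequences $(X_i)$ and $(Y_i)$ are lacunary, so $\|h\|_{\mathscr E}+\|W\|_{\PP_{\alpha,q}}\le C$, independently of $\delta$ and of the signs. The average of $\langle h,W\rangle_U$ over all choices of signs is $\sum y_i\beta_i$. So, for some choice, $\langle h,W\rangle_U\ge(c/\delta)^{1/r'}$.

Letting $\delta\to0$ and multiplying the paths by suitable small constants, we obtain $U_n\in\mathscr U$ and $W_n\in C_c^\oo(0,1)$ such that $\|W_n\|_{\PP_{\alpha,q}}\to0$, while the norms of the linear functionals $\langle\cdot,W_n\rangle_{U_n}$ on $\mathscr E$ tend to infinity. By the uniform boundedness principle, there is $h\in\mathscr E$ for which $\langle h,W_n\rangle_{U_n}$ is unbounded. After passing to a subsequence and changing the signs of the paths, it tends to $+\oo$. Since $\|W_n\|_\oo\to0$, Lemma \ref{L:test} completes the proof.
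\end{proof}

\section{Brownian paths}\label{S:BM}

Brownian paths belong to $\PP_{1/2,\oo}$ almost surely \cite[Proposition 5.3]{LSS}. Theorem \ref{T:main} therefore applies to them when $H\in\HH_{1/2,p}$ with $p<2$. Independence of the increments gives a more exact answer.

Let $\mathscr Q$ be the class of $H\in C(\RR^d)$ with $[H]_L<\oo$ for all $L$. Let $\mathscr Q_0$ be the class of $H\in\mathscr Q$ such that, for every $L$,
\[
\inf_{G\in\dc(B_{2L})}\big(\|H-G\|_{\oo,B_L}+[H-G]_L\big)=0 .
\]

\begin{theorem}\label{T:BM}
Let $W$ be a real Brownian motion, $W_n$ its piecewise linear interpolant with mesh $T/n$, and $u_n=S(H,W_n,u_0)$.
\begin{enumerate}[(a)]
\item The sequence $\|u_n-u_0\|_\oo$ is bounded in probability for every $u_0\in UC(\RR^d)$ if and only if $H\in\mathscr Q$.
\item If $H\in\mathscr Q_0$, then, for every $u_0\in UC(\RR^d)$, $u_n$ converges uniformly, in probability.
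\end{enumerate}
\end{theorem}

Taking $a(\xi)=\|DG\|_{\oo,B_L}^2\,\xi$ in \eqref{Q} shows that $[G]_L\le\sqrt L\,\|DG\|_{\oo,B_L}$. Thus $C^{0,1}_\loc\subset\mathscr Q$ and $C^1\subset\mathscr Q_0$. If $d=1$, then
\[
[G]_L^2=\frac12\int_{-L}^L|G'|^2 .
\]
For one inequality, take for $a$ a primitive of $|G'|^2$. For the other, divide \eqref{Q} by $|\xi-\eta|$ and sum over the intervals of a partition. Hence $\mathscr Q=\mathscr Q_0=W^{1,2}_\loc(\RR)$ in one dimension, and Theorem \ref{T:introBM} follows from Theorem \ref{T:BM}.

\begin{proof}[Proof of Theorem \ref{T:BM}]
Let $t_i=iT/n$ and $\Delta_i=W(t_{i+1})-W(t_i)$. For a conical initial datum, \eqref{Hopf} says that the Legendre transforms at the times $t_i$ satisfy
\[
v_0=0\qquad\text{and}\qquad v_{i+1}=(v_i-\Delta_iH)^{**}.
\]

{\it Step 1. Sufficiency.} Take the datum $L|x|$. The increment $\Delta_i$ is centered and independent of $v_i$, so \eqref{smooth} gives
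\[
\EE\int_{B_R}v_n^*\le\int_{B_R}L|x|\,dx+\frac T2|\partial B_R|[H]_L^2 .
\]
By convexity, $v_n^*(0)$ is at most the average of $v_n^*$ over $B_R$. Optimizing in $R$ yields $\EE v_n^*(0)\le\sqrt{2dLT}\,[H]_L$. We apply this to $\pm H$ and use Lemma \ref{L:control}(a) to get, with $C=C(d,L,T)$,
\begin{equation}\label{BMbound}
\EE\,\cN_L(HW_n)\le C\big([H]_L+\|H\|_{\oo,B_L}\big).
\end{equation}
Together with Lemma \ref{L:control}(b), this proves the sufficiency in (a) for Lipschitz data. For $G\in\dc(B_{2L})$, \eqref{endpoints} and \eqref{BMbound} give
\begin{multline*}
\EE\,\cN_L\big(H(W_n-W_{n'})\big)\le2\|G\|_{\dc(B_{2L})}\EE\|W_n-W_{n'}\|_\oo\\
+C\big([H-G]_L+\|H-G\|_{\oo,B_L}\big).
\end{multline*}
If $H\in\mathscr Q_0$, it follows that $(u_n)$ is Cauchy in probability for Lipschitz data. Both conclusions extend to $UC(\RR^d)$ by the contraction property.

\medskip
{\it Step 2. Necessity.} Fix $L$, take $u_0=3L|x|$, and let $\|H\|_\oo$ be the supremum over $\ol B_{3L}$. By hypothesis and Lemma \ref{L:control}(a), there is $R$ such that, for all $n$, $\max_i\|v_i\|_\oo\le R$ with probability at least $1/2$. The stopping time
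\[
\nu=\min\big(n,\ \inf\{i:\|v_i\|_\oo>R\}\big)
\]
then satisfies $\EE\nu\ge n/2$. Set $k_i=v_i-\Delta_iH-v_{i+1}$ and $\rho=R+3\|H\|_\oo\|W\|_\oo$. We have
\begin{equation}\label{k}
0\le k_i\le2\|H\|_\oo|\Delta_i|,\qquad\max_{i\le\nu}\|v_i\|_\oo\le\rho,\qquad\sum_{i<\nu}k_i=-v_\nu-W(t_\nu)H\le\rho .
\end{equation}

Mollify in $\xi$ at a scale $\eps<L$, and denote the results by $H^\eps$, $v_i^\eps$, and $k_i^\eps$. On $\ol B_L$, convexity gives $|Dv_i^\eps|\le2\rho/L$ for $i\le\nu$. Let $\partial$ be the derivative in a unit direction $e$. Since $k_i^\eps\,\partial^2v_{i+1}^\eps\ge0$,
\[
(\partial v_i^\eps-\Delta_i\partial H^\eps)^2=(\partial v^\eps_{i+1}+\partial k^\eps_i)^2\le(\partial v^\eps_{i+1})^2+2\partial(k_i^\eps\partial v^\eps_{i+1})+(\partial k_i^\eps)^2 .
\]
We sum over $i<\nu$ and take expectations. Using also $(\partial v^\eps_\nu)^2\le\partial\big((v^\eps_\nu+\rho)\partial v^\eps_\nu\big)$, we obtain
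\[
\frac T2(\partial H^\eps)^2\le\partial(a\cdot e)+\EE\sum_{i<\nu}(\partial k_i^\eps)^2,
\]
where
\[
a=\EE\Big[(v_\nu^\eps+\rho)Dv^\eps_\nu+2\sum_{i<\nu}k^\eps_iDv^\eps_{i+1}\Big].
\]
By \eqref{k}, $|a|\le8\EE\rho^2/L$ on $\ol B_L$. Moreover, $(\partial k_i^\eps)^2\le C_\eps\|k_i\|_\oo\|k_i\|_1$, so the error term is at most $C_\eps\EE[\rho\max_i|\Delta_i|]$. This is less than $1$ for large $n$.

Integrating along segments and using the Cauchy-Schwarz inequality, we conclude that $H^\eps$ satisfies \eqref{Q} with the map $\frac2T(a(\xi)+\xi)$. These maps are bounded independently of $\eps$. By Tychonoff's theorem, they have a cluster point for pointwise convergence as $\eps\to0$. That map satisfies \eqref{Q} for $H$, so $[H]_L<\oo$.
\end{proof}

\end{document}
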